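\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\G{{\mathbb G}}
\def\calM{{\mathcal M}}\def\calD{{\mathcal D}}\def\calK{{\mathcal K}}\def\calO{{\mathcal O}}
\def\bft{{\mathbf t}}\def\bfu{{\mathbf u}}\def\bfw{{\mathbf w}}\def\bfy{{\mathbf y}}\def\bfa{{\mathbf a}}
\def\gra{{\mathfrak a}}\def\grb{{\mathfrak b}}\def\grp{{\mathfrak p}}\def\grq{{\mathfrak q}}\def\grs{{\mathfrak s}}
\def\Gal{{\rm Gal}}

\begin{document}

\title{The first-order theory of addition and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equip the ordered additive group of $\Q$ with the relations
``$x_1\cdots x_m$ is a norm from $K$'', for all $m$ and all number
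fields $K$. We prove that the first-order theory of this structure is
decidable. The same holds over any number field for norms from cyclic
extensions. The proof eliminates quantifiers by means of a local--global
principle for linear polynomials. If norms are replaced by squares,
the theory becomes undecidable.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a number field with ring of integers $\calO$, and let $K/k$
be a finite extension. Given polynomials $\ell_1,\ldots,\ell_m$ over $k$
of degree at most one in $\bft=(t_1,\ldots,t_s)$, we view the solubility
in $z\in K$ of
\begin{equation}\label{norm}
\ell_1(\bft)\cdots\ell_m(\bft)=N_{K/k}(z)
\end{equation}
as a condition on $\bft\in k^s$. Much is known about the Hasse principle
and weak approximation for this equation, see \cite{HBS}, \cite{CHS},
\cite{SS} and \cite{BM}. Those results concern the existence of points
satisfying (\ref{norm}). Here we consider all statements that can be
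built from such conditions with Boolean connectives and quantifiers
over $k$, and ask whether an algorithm can decide their truth.

No such algorithm exists for arbitrary polynomial conditions over $\Q$.
This was proved by J.~Robinson \cite{Rob}, using the Hasse principle for
quadratic forms, and the same conclusion for existential statements has
been announced in \cite{OAI}. There are positive results for additive
groups with an arithmetic predicate. Kaplan and Shelah \cite{KS} showed
that Dickson's conjecture implies the decidability of $(\Z,+)$ with a
predicate for the primes and their negatives. The work closest to ours
is that of Bhardwaj and Tran \cite{BT}, who obtained unconditional
results for $\Z$ and $\Q$ with predicates for being square-free. For
norms the question was, to our knowledge, open even for $(\Q,+)$ with a
predicate for the sums of two squares.

Let $\calK$ be the class of all finite extensions of $k$ if $k=\Q$, and
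the class of cyclic extensions of $k$ otherwise. Let $\calM_k$ be the
$k$-vector space $k$, with the constant $1$ and the following relations:

\smallskip
(a) $x>0$ in $k_v$, for each real place $v$;

(b) $v(x)\leq v(y)$, for each finite place $v$;

(c) $x_1\cdots x_m\in N_{K/k}(K)$, for each $m\geq1$ and each $K\in\calK$.
\smallskip

\noindent A field $K$ is specified by a defining polynomial.

\begin{theorem}\label{main}
For every number field $k$ the first-order theory of $\calM_k$ is
decidable.
\end{theorem}

The proof gives a description of all definable sets, see
Theorem \ref{qe}. One consequence is that they obey a strong form of
Mazur's conjecture on the real topology of rational points.

\begin{corollary}\label{mazur}
If $R\subset\Q^s$ is definable in $\calM_\Q$, then its closure in $\R^s$
is a finite union of rational polyhedra. In particular, neither $\Z$
nor multiplication is definable in $\calM_\Q$.
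\end{corollary}

Theorem \ref{main} also covers conditions coming from other tori.

\begin{corollary}\label{tori}
Let $\phi:H\to\G_{\rm m}^s$ be a surjective homomorphism of $\Q$-tori
with connected kernel. Then $\phi(H(\Q))$ is definable in $\calM_\Q$.
Hence $(\Q;0,1,+,<)$ with predicates for finitely many such groups has
a decidable theory.
\end{corollary}

The next result shows that the kernel cannot be allowed to be
disconnected, and that $K$ cannot be allowed to depend on a variable.

\begin{theorem}\label{squares}
The theory of $(\Q;0,1,+)$ with the relation ``$xy$ is a square'' is
undecidable. So is the theory of $(\Q;0,1,+)$ with the relation
``$x$ is a norm from $\Q(\sqrt y)$''.
\end{theorem}

To prove Theorem \ref{main} we pass from the product in (\ref{norm}) to
the classes of its factors, as in the descent of \cite{CHS} and
\cite{SS}. However, classes modulo norms are too coarse for an
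induction. Removing one quantifier produces conditions at infinitely
many primes, and these depend on exact valuations. We therefore record
the whole divisor of each factor, except at the primes that split
completely in an auxiliary field.

Let $L/k$ be a Galois extension of degree $n\geq2$, and let $d_L$ be the
absolute discriminant of $L$. Throughout, we assume that
\begin{equation}\label{ass}
k=\Q\ \text{ or }\ L/k\text{ is abelian},
\end{equation}
and that $N$ is a positive multiple of $2n^3d_L$. Let $T$ be the set of
finite places of $k$ that divide $N$ or do not split completely in $L$.
Let $\Omega$ be the union of $T$ and the real places. For $v\in\Omega$ put
$$
U_v=\begin{cases}
\R_{>0}&\text{if $v$ is real},\\
1+N\calO_v&\text{if $v\mid N$},\\
\calO_v^*&\text{otherwise}.
\end{cases}
$$
Every element of $U_v$ is a local norm from $L$. Indeed, in the first
two cases it is an $n$-th power, and in the last case $v$ is unramified.

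\begin{theorem}\label{lg}
Let $\ell_1,\ldots,\ell_r\in k[\bft]$ be pairwise non-proportional
polynomials of degree one. Suppose that for each $v\in\Omega$ we are
given $\bft_v\in k_v^s$ with $\ell_i(\bft_v)\in U_v$ for all $i$. Then
there is $\bft\in k^s$, arbitrarily close to $\bft_v$ at the real places,
such that $\ell_i(\bft)\in U_v$ for all $i$ and all $v\in\Omega$.
\end{theorem}

Theorem \ref{lg} is a consequence of theorems of Matthiesen \cite{Mat}
and Kai \cite{Kai}, which rest on the work of Green, Tao and Ziegler.
For $k=\Q$ and $s=1$ it is a variant of \cite[Thm.~9.14]{HW}. The
restriction (\ref{ass}) comes from these analytic results, and it is the
reason why we do not treat non-cyclic extensions when $k\neq\Q$.

Quantifier elimination from a local--global principle goes back to van
den Dries \cite{vdD} for the ring of all algebraic integers. At a single
place our argument resembles the elimination relative to leading terms
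in valued fields \cite{Bas}. The remaining statements about divisors are
decided in an expansion of Skolem arithmetic, compare \cite{FV}.

In Section \ref{elim} we deduce Theorem \ref{main} and its corollaries
from Theorem \ref{lg}, which is proved in Section \ref{patt}.
Section \ref{sq} contains the proof of Theorem \ref{squares}.

\section{Elimination}\label{elim}

We first describe the sets that will turn out to be the definable ones.
All constructions in this section are effective, by the standard
algorithms for Galois groups, prime decomposition, ray class fields and
Artin maps \cite{Coh}.

Let $D=\bigoplus_v\Z$ be the divisor group of $\calO$, the sum being
over all finite places. For $d\in D$ write $\sigma(d)=\sum_v d_v$.
A \emph{block} is either a single finite place, or the set of places
unramified in $L$ whose Frobenius lies in a given conjugacy class of
$\Gal(L/k)$. Let $\calD$ be the group $D$ equipped with the componentwise
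order, a constant for each prime divisor, the projection $\pi_B:D\to D$
onto the coordinates in $B$ for each block $B$, and the predicates
$\sigma(d)\equiv j\bmod q$ for all $j$ and all $q\geq1$.

Put
$$A_N=\bigoplus_{v\in\Omega}k_v^*/U_v,$$
and let $\rho=\rho_N:k\to A_N\cup\{0\}$ be the natural map, with
$\rho(0)=0$. We fix a uniformiser at each finite place. This identifies
$A_N$ with $F_N\times D_T$, where $F_N$ is the finite group of signs at
the real places and units modulo $N$, and $D_T$ is the group of divisors
supported in $T$. The group $D_T$ is definable in $\calD$.

Call a subset of $(A_N\cup\{0\})^m$ \emph{$\calD$-definable} if, whenever
we fix which coordinates are zero and fix the $F_N$-components of the
others, the resulting set of $D_T$-components is definable in $\calD$.
Such a set is given by a finite list of formulas. These sets are stable
under Boolean operations and projections, and they include the points of
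$A_N$ and the graph of its group law. Call $R\subset k^s$ \emph{basic} if
\begin{equation}\label{basic}
R=\{\bft:(\rho(\ell_1(\bft)),\ldots,\rho(\ell_m(\bft)))\in Z\}
\end{equation}
for some $N$, some polynomials $\ell_i$ of degree at most one, and some
$\calD$-definable set $Z$. If $N\mid N'$, then $\rho_N$ factors through
$\rho_{N'}$ by a $\calD$-definable map. We may therefore replace $N$ by
any multiple, and basic sets are stable under Boolean operations.

We say that $L$ is \emph{adapted} to $K\in\calK$ if $k=\Q$ and $L$
contains the narrow Hilbert class field of $K$, or if $k\neq\Q$ and
$K\subset L$. For any finite subset of $\calK$ there is an $L$
satisfying (\ref{ass}) that is adapted to all its members.

\begin{theorem}\label{qe}
Let $\Phi$ be a formula in the language of $\calM_k$, and let $L$ be
adapted to all the fields occurring in $\Phi$. Then the set defined by
$\Phi$ is basic, and a presentation {\rm(\ref{basic})} of it can be
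computed from $\Phi$.
\end{theorem}

The proof needs two lemmas. We regard the components $\alpha_v$ of
$\alpha\in A_N$ as subsets of $k_v^*$, and define
$$
\Delta=\{(\alpha,\beta,\gamma)\in A_N^3:
\gamma_v\subset\alpha_v-\beta_v\text{ for all }v\in\Omega\}.
$$
Here $\alpha_v-\beta_v$ is the set of differences. It is stable under
multiplication by $U_v$, so it contains $\gamma_v$ as soon as it meets it.

\begin{lemma}\label{defin}
{\rm(i)} The set $\rho(k^*)$ is $\calD$-definable.

{\rm(ii)} The set $\Delta$ is $\calD$-definable.

{\rm(iii)} If $L$ is adapted to $K$, there is a $\calD$-definable set
$Z_K\subset A_N$ such that $x\in k^*$ is a norm from $K$ if and only if
$\rho(x)\in Z_K$.
\end{lemma}

\begin{proof}
(i) The group $A_N/\rho(k^*)$ is the quotient of the ray class group of
modulus $N\infty$ by the classes of the primes outside $T$. By class
field theory it is $\Gal(M/k)$, where $M$ is the largest abelian
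extension of conductor dividing $N\infty$ in which these primes split
completely. Chebotarev's theorem gives $M\subset L$. Since each $U_v$
consists of local norms from $L$, the field $M$ is the maximal abelian
subextension of $L/k$. Thus $\rho(k^*)$ is the kernel of the reciprocity
map $A_N\to\Gal(M/k)$. The value of this map at $(\epsilon,d)\in
F_N\times D_T$ depends only on $\epsilon$ and on the residues modulo $n$
of the numbers $\sigma(\pi_Bd)$, where $B$ runs over the Frobenius blocks
and the places dividing $N$.

(ii) At a real place we have a condition on three signs. If $v\in T$
does not divide $N$, then its residue field has more than two elements.
The condition at $v$ then says that the least of the valuations of
$\alpha_v,\beta_v,\gamma_v$ is attained at least twice, that is, the
three pairwise minima are equal. The componentwise minimum is definable
from the order on $D$, so one formula expresses this condition at all
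these places.

Finally, let $v\mid N$, and let $a,b,c$ represent
$\alpha_v,\beta_v,\gamma_v$. Put $\mu=\min(v(a),v(b))$. The condition is
$$v(c-a+b)\geq\mu+v(N).$$
It fails if $v(c)<\mu$. Otherwise it depends only on the unit parts of
$a,b,c$ modulo $N$, and on the three integers $\min(v(x)-\mu,v(N))$ for
$x=a,b,c$. There are finitely many cases, and each can be expressed in
$\calD$.

(iii) Suppose that $k\neq\Q$. Then $K/k$ is cyclic, and by Hasse's theorem
$x$ is a norm if and only if it is a local norm everywhere. This is
automatic outside $\Omega$. At the real places and the places dividing
$N$ it depends only on the $F_N$-component and on $v(x)$ modulo $n$. At
the other places it says that $v(x)$ is divisible by the residue degree
of $v$ in $K$. This degree is constant on each Frobenius block, so the
condition is definable.

Now suppose that $k=\Q$. A prime $p\notin T$ splits completely in the
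narrow Hilbert class field of $K$, so it is the norm of a totally
positive element of $K$. Hence $x$ is a norm if and only if $\epsilon x_T$
is, where $\epsilon$ is the sign of $x$ and
$x_T=\prod_{p\in T}p^{v_p(x)}$. Let $C_\epsilon$ be the set of narrow
ideal classes of the ideals $(z)$, where $z\in K^*$ has norm of sign
$\epsilon$. Then $\epsilon x_T$ is a norm if and only if there is a
fractional ideal $\gra$ of norm $x_T$ whose narrow class lies in
$C_\epsilon$.

Partition the rational primes into the Frobenius blocks and the
individual primes ramified in $L$. By Artin reciprocity we can number
the primes $\grp_1,\ldots,\grp_g$ of $K$ above each $p$ so that $g$, the
residue degree $f_j$ of $\grp_j$ and the narrow class $c_j$ of $\grp_j$
depend only on the part $B$ containing $p$. Encode $\gra$ by divisors
$d_1,\ldots,d_{[K:\Q]}\in D$, where $(d_j)_p$ is the exponent of $\grp_j$
in $\gra$ and $\pi_Bd_j=0$ for $j>g(B)$. If $d$ is the divisor of $x_T$,
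the conditions on $\gra$ become
$$
d=\sum_B\sum_{j\leq g(B)}f_j(B)\,\pi_Bd_j,\qquad
\prod_B\prod_{j\leq g(B)}c_j(B)^{\sigma(\pi_Bd_j)}\in C_\epsilon.
$$
Both are definable in $\calD$, and so is the existence of the $d_j$.
\end{proof}

\begin{lemma}\label{helly}
Suppose that $r!$ divides $N$. Let $v\in\Omega$, and let $a_i\in k_v$ and
$c_i\in k_v^*$ for $1\leq i\leq r$. If any two of the sets $a_i+c_iU_v$
meet, then all of them have a common point.
\end{lemma}

\begin{proof}
If $v$ is real, the sets are intervals. If $v\mid N$, they are balls, and
two balls that meet are nested. The result is clear in both cases.

In the remaining case the sets are the spheres $|x-a_i|_v=|c_i|_v$, and
the residue field has more than $r$ elements. The closed balls
$|x-a_i|_v\leq|c_i|_v$ are nested; let $E$ be the smallest. Each sphere
meets $E$. A sphere of larger radius than $E$ is a union of open balls of
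that larger radius, so it contains $E$. A sphere of the same radius is
$E$ with one residue disc removed. Since $E$ has more than $r$ residue
discs, one of them lies in all the spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qe}]
Linear equations and the relations (a) define basic sets. So do the
relations (b), once $N$ is divisible by the place in question. The
condition (\ref{norm}) holds if and only if some $\ell_i(\bft)$ is zero
or $\prod_i\rho(\ell_i(\bft))\in Z_K$. Thus every atomic formula defines
a basic set. It remains to show that the projection to $k^s$ of a basic
set $R\subset k^s\times k$ is basic.

Write $(\bft,x)$ for the coordinates. A polynomial in (\ref{basic}) that
involves $x$ has the form $\lambda(x-a(\bft))$ with $\lambda\in k^*$, and
we can absorb $\rho(\lambda)$ into $Z$. So $R$ is given by
$$
\big(\rho(x-a_1),\ldots,\rho(x-a_r),\rho(b_1),\ldots,\rho(b_l)\big)\in Z,
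$$
where the $a_i$ and $b_j$ are polynomials of degree at most one in $\bft$.
We enlarge $N$ so that $r!\mid N$.

For each $i$ the condition $(\bft,a_i(\bft))\in R$ is basic, by
substitution. A point $(\bft,x)\in R$ with $x$ different from all the
$a_i(\bft)$ exists if and only if there are
$\alpha_1,\ldots,\alpha_r\in A_N$ such that
$(\alpha_1,\ldots,\alpha_r,\rho(b_1),\ldots,\rho(b_l))\in Z$ and the system
\begin{equation}\label{system}
\rho(x-a_i)=\alpha_i,\qquad 1\leq i\leq r,
\end{equation}
has a solution $x\in k$. We claim that, for any $a_1,\ldots,a_r\in k$,
this system is soluble if and only if

\smallskip
(1) $\alpha_i\in\rho(k^*)$ for all $i$;

(2) $\alpha_i=\alpha_j$ whenever $a_i=a_j$;

(3) $(\alpha_i,\alpha_j,\rho(a_j-a_i))\in\Delta$ whenever $a_i\neq a_j$.
\smallskip

The conditions are necessary, since $(x-a_i)-(x-a_j)=a_j-a_i$.
Conversely, suppose that they hold. By (2) we may assume that the $a_i$
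are distinct, and by (1) we have $\alpha_i=\rho(c_i)$ with $c_i\in k^*$.
For each $v\in\Omega$, condition (3) says that any two of the sets
$a_i+c_iU_v$ meet. By Lemma \ref{helly} they have a common point.
Theorem \ref{lg}, applied to the polynomials $(x-a_i)/c_i$, now gives a
solution of (\ref{system}). This proves the claim.

By Lemma \ref{defin}, conditions (1)--(3) are $\calD$-definable in terms
of the $\alpha_i$ and the $\rho(a_j-a_i)$. After quantifying over the
$\alpha_i$ we are left with a $\calD$-definable condition on the elements
$\rho(a_j(\bft)-a_i(\bft))$ and $\rho(b_j(\bft))$. Hence the projection
of $R$ is basic. Each step transforms formulas effectively; in
particular, we never need to find a solution of (\ref{system}).
\end{proof}

For the next lemma we use the known presentation of Skolem arithmetic by
tree automata, see \cite{BG}.

\begin{lemma}\label{skolem}
The theory of $\calD$ is decidable, uniformly in $L$.
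\end{lemma}

\begin{proof}
A sentence names only finitely many primes. Number these, together with
the primes ramified in $L$, by $0,\ldots,e-1$, and compute the Frobenius
classes of the unramified ones. Let $C_0,\ldots,C_{h-1}$ be the conjugacy
classes of $\Gal(L/k)$. Each is the Frobenius class of infinitely many
primes, so we can number the remaining primes of class $C_j$ by
$e+j,\,e+j+h,\,e+j+2h,\ldots$. Our sentence becomes a sentence about
$\bigoplus_{i\geq0}\Z$ in which every block that occurs is an explicit
ultimately periodic set.

Write a divisor as $d^+-d^-$ with $d^\pm\geq0$ of disjoint supports.
Encode $d^\pm$ by the finite set of nodes $1^i0^{j+1}$ of the binary tree
$\{0,1\}^*$ for which the coefficient of $2^j$ in the binary expansion of
$d_i^\pm$ is $1$. The set of codes, the constants and the projections are
definable in the weak monadic second-order logic of the tree. So are
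addition and order, by quantifying over the finite set of carries.
A finite tree automaton computes $\sigma(d)$ modulo $q$: it evaluates
each branch $1^i0^*$ modulo $q$ from its far end, and adds the results
along the branch $1^*$.

Doner \cite{Don} and Thatcher and Wright \cite{TW} proved that the sets
recognised by finite tree automata are effectively the sets definable in
this logic, and that its theory is decidable. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a sentence, compute a field $L$ adapted to the fields occurring in
it, and apply Theorem \ref{qe} with $s=0$. The $\ell_i$ in (\ref{basic})
are then elements of $k$, and we can compute their images under $\rho$.
Whether these lie in $Z$ is a sentence of $\calD$, which we decide by
Lemma \ref{skolem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mazur}]
Write $R$ in the form (\ref{basic}). Prescribing whether each $\ell_i$ is
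positive, negative or zero divides $\R^s$ into finitely many cells, whose
closures are rational polyhedra. It suffices to show that $R$ is dense in
any cell $C$ containing a point $\bft_0\in R$.

Restrict the $\ell_i$ to the affine span of $C$, which is defined over
$\Q$. Discard those that become constant, and keep one from each
proportionality class of the others. Apply Theorem \ref{lg} to the
resulting polynomials $\ell_i/\ell_i(\bft_0)$, with $\bft_p=\bft_0$ for
$p\in T$ and with any $\bft_\infty\in C$. We obtain rational points $\bft$
of the span, arbitrarily close to $\bft_\infty$, with
$\rho(\ell_i(\bft))=\rho(\ell_i(\bft_0))$ for all the original $\ell_i$.
These points lie in $R\cap C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tori}]
Let $E/\Q$ be a finite Galois extension splitting $H$. Since the kernel
of $\phi$ is a torus, $\phi$ has a section over $E$. Taking norms, we see
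that $\phi(H(\Q))$ contains $N_{E/\Q}(E^*)^s$.

By the theory of flasque resolutions \cite{CTS} there is a homomorphism
$P\to H$, with $P=\prod_jR_{K_j/\Q}\G_{\rm m}$, such that the image of
$P(\Q)$ has finite index in $H(\Q)$. The $i$-th coordinate of
$P\to\G_{\rm m}^s$ has the form $\prod_jN_{K_j/\Q}(z_j)^{\lambda_{ij}}$.
Choose integers $e_{ij}\geq0$ with $e_{ij}\equiv-\lambda_{ij}\bmod[E:\Q]$,
and a finite set $C$ of representatives of $\phi(H(\Q))$ modulo the image
of $P(\Q)$. Then $x\in(\Q^*)^s$ lies in $\phi(H(\Q))$ if and only if there
are $c\in C$ and $y_j\in N_{K_j/\Q}(K_j^*)$ such that
$$c_i^{-1}x_i\prod_jy_j^{e_{ij}}\in N_{E/\Q}(E^*),\qquad1\leq i\leq s.$$
This is a formula in the language of $\calM_\Q$.
\end{proof}

\section{Linear patterns}\label{patt}

\subsection{Preliminaries}
We now prove Theorem \ref{lg}. We may assume that $r\geq1$. Put
$\ell_0=1$, and choose a positive integer $b$ such that the linear forms
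$$f_i(u_0,\ldots,u_s)=b^nu_0\,\ell_i(u_1/u_0,\ldots,u_s/u_0),
\qquad0\leq i\leq r,$$
have coefficients in $\calO$. They are pairwise linearly independent.
Let $\Sigma$ be a finite set of finite places containing the divisors of
$bN$, the places of norm at most $r+1$, and the places modulo which two
of the $f_i$ become dependent. We are free to enlarge $\Sigma$ at this
point.

By weak approximation there is $\bft_0\in k^s$ close to $\bft_v$ for all
real $v$ and all $v\in\Sigma\cap T$. In particular,
$\ell_i(\bft_0)\in U_v$ at these places. Choose a positive integer $e$
such that $\bfu=e^n(1,\bft_0)\in\calO^{s+1}$. Then
$f_i(\bfu)=(be)^n\ell_i(\bft_0)$ is non-zero and totally positive. It is
a local norm from $L$ at each $v\in\Sigma$, because the places of
$\Sigma\setminus T$ split completely.

\begin{lemma}\label{split}
If $\Sigma$ is large enough in terms of $L$ and the $f_i$, then there is
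$\bfu'\in\calO^{s+1}$, arbitrarily close to $\bfu$ at the places of
$\Sigma$ and lying in any given open convex cone of
$(k\otimes_\Q\R)^{s+1}$ that contains $\bfu$, such that every prime
outside $\Sigma$ dividing some $f_i(\bfu')$ splits completely in $L$.
\end{lemma}

We prove this separately in the two cases of (\ref{ass}).

\subsection{The rational field}
We use the following theorem of Matthiesen \cite[Thm.~1.3]{Mat}, in which
we take all the number fields equal to $L$.

\smallskip
{\em Let $f_0,\ldots,f_r$ be pairwise linearly independent linear forms
over $\Z$, and let $L\neq\Q$ be a number field. Let $\Sigma$ be a finite
set of primes containing all primes up to a bound that depends on $L$ and
the $f_i$. Let $\bfu$ be an integer vector such that each $f_i(\bfu)$ is
non-zero, is a local integral norm from $L$ at the primes of $\Sigma$,
and is a local norm at the real place. Then there is an integer vector
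$\bfu'$, arbitrarily close to $\bfu$ at $\Sigma$ and in any given open
convex cone containing $\bfu$, such that each $f_i(\bfu')$ is square-free
outside $\Sigma$ and is the norm of an integer of $L$.}
\smallskip

Our $L$ is Galois, so a local norm at $p$ is a norm from a single
completion $L_w$. If it lies in $\Z_p$, it is therefore the norm of an
integral element. Thus the theorem applies to our $\bfu$. Suppose that
$p\notin\Sigma$ divides $f_i(\bfu')$. Then $v_p(f_i(\bfu'))=1$, so $L$ has
a prime of residue degree one above $p$. As $p$ is unramified and $L$ is
Galois, $p$ splits completely. This proves Lemma \ref{split} for $k=\Q$.

\subsection{Abelian extensions}
Here we use the following qualitative form of the main theorem of Kai
\cite{Kai}.

\smallskip
{\em Let $g_0,\ldots,g_r$ be polynomials of degree one in $s+1$ variables
over $\calO$, whose linear parts are pairwise linearly independent over
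$k$. Suppose that no prime ideal divides $\prod_ig_i(\bfy)$ for all
$\bfy\in\calO^{s+1}$. Then every non-empty open cone in
$(k\otimes_\Q\R)^{s+1}$ contains arbitrarily large $\bfy\in\calO^{s+1}$
such that each $g_i(\bfy)$ generates a prime ideal.}
\smallskip

Let $L/k$ be abelian. Its conductor divides $N\infty$. Write
$(f_i(\bfu))=\grs_i\grb_i$, where $\grs_i$ is supported in $\Sigma$ and
$\grb_i$ is prime to $\Sigma$. Since $f_i(\bfu)$ is a local norm at
$\Sigma$ and at infinity, the reciprocity law shows that $\grb_i$ has
trivial Artin symbol in $L/k$. Choose distinct primes
$\grq_i\notin\Sigma$, with $\grq_i$ in the ray class of $\grb_i$ modulo
$N\infty$. Then $\grq_i$ splits completely in $L$, and
$\grs_i\grq_i=(h_i)$ for some $h_i\in\calO$.

The forms $f_j$ are pairwise independent modulo $\grq_i$, and the residue
field has more than $r+1$ elements. So the hyperplane $f_i=0$ modulo
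$\grq_i$ is not covered by the other hyperplanes $f_j=0$. By the Chinese
remainder theorem there is $\bfw\in\calO^{s+1}$, as close as we wish to
$\bfu$ at $\Sigma$, such that $v_{\grq_i}(f_j(\bfw))$ is $1$ for $j=i$ and
$0$ for $j\neq i$. Let $M\in\calO$ generate a high power of the product
of the primes in $\Sigma'=\Sigma\cup\{\grq_0,\ldots,\grq_r\}$, and put
$$g_i(\bfy)=f_i(\bfw+M\bfy)/h_i.$$
These polynomials have coefficients in $\calO$, and their values are
units at all primes of $\Sigma'$. Modulo a prime outside $\Sigma'$ the
vector $\bfw+M\bfy$ takes all values, and the $r+1$ hyperplanes $f_i=0$
do not cover the whole space. Hence Kai's theorem applies.

Take $\bfy$ large in a narrow cone around $M^{-1}\bfu$, such that each
$(g_i(\bfy))=\grp_i$ is prime, and put $\bfu'=\bfw+M\bfy$. Then $\bfu'$
has the required approximation properties. In particular, $f_i(\bfu')$ is
again a local norm at $\Sigma$ and at infinity. Since
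$(f_i(\bfu'))=\grs_i\grq_i\grp_i$, the Artin symbol of $\grq_i\grp_i$ is
trivial. Therefore $\grp_i$ also splits completely in $L$. This completes
the proof of Lemma \ref{split}.

\subsection{Proof of Theorem \ref{lg}}
Let $\bfu'$ be given by Lemma \ref{split}, and put
$\bft=(u_1'/u_0',\ldots,u_s'/u_0')$. Then $\bft$ is close to $\bft_0$ at
the real places and at $\Sigma$. As the groups $U_v$ are open, we have
$\ell_i(\bft)\in U_v$ for real $v$ and for $v\in\Sigma\cap T$. A place
$v\in T\setminus\Sigma$ does not split completely in $L$, so it divides
none of the $f_i(\bfu')$. At such a place
$$\ell_i(\bft)=f_i(\bfu')/f_0(\bfu')\in\calO_v^*=U_v.$$
This proves the theorem.\qed

\section{Squares}\label{sq}

Following the idea of \cite{Rob}, we use ternary quadratic forms to gain
access to all primes at once.

\begin{proof}[Proof of Theorem \ref{squares}]
For $a\neq0$, the relation ``$ax$ is a square'' defines the set
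$\{az^2:z\in\Q\}$, uniformly in $a$. Hence the set $B(\bfa)$ of non-zero
rationals not represented by $a_1z_1^2+a_2z_2^2+a_3z_3^2$ is definable
uniformly in $\bfa\in(\Q^*)^3$. Write $C_v(y)=\Q\cap y\Q_v^{*2}$. By the
Hasse--Minkowski theorem, $B(\bfa)$ is the union of the sets
$C_v(-a_1a_2a_3)$ over the places $v$ at which the form is anisotropic.

Let $p\neq q$ be primes and let $y\in\Q^*$. Take the norm form on the pure
quaternions of the algebra ramified exactly at $p$ and $q$, and multiply
it by $-y$. This gives $\bfa$ with $B(\bfa)=C_p(y)\cup C_q(y)$. Choose
$y'\in C_p(y)\setminus C_q(y)$, and construct $\bfa'$ from $y'$ in the same
way. Then $B(\bfa)\cap B(\bfa')=C_p(y)$. Thus one definable family of
sets contains all the $C_p(y)$, and so one definable family contains all
the sets
$$A=\{u\in C_p(py):y+u\in C_p(y)\}.$$

For $z\in\Q_p$, the element $1+pz^2$ is a non-zero square if and only if
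$z\in\Z_p$ when $p$ is odd, and if and only if $z\in2\Z_2$ when $p=2$.
Hence
$$A=\Q\cap\{p^eyz^2:z\in\Z_p,\ z\neq0\},$$
where $e=1$ for odd $p$ and $e=3$ for $p=2$. By the four squares theorem
$A+A+A+A$ is $p$-adically dense in $p^ey\Z_{(p)}$. Also, $A-A$ contains a
$p$-adic neighbourhood of $0$ in $\Q$. Therefore
$$A+A+A+A+A-A=p^ey\Z_{(p)}.$$

We have obtained a definable family of subsets of $\Q$ that contains
$p^j\Z_{(p)}$ for all primes $p$ and all $j\in\Z$. For $x\neq0$, the
intersection of those members of the family that are subgroups
containing $x$ is exactly $x\Z$. So $\Z$ and its divisibility relation
are definable. Positivity is definable by sums of four squares. By
\cite{Rob}, multiplication of positive integers is definable from
successor and divisibility. This proves the first assertion.

For the second, it suffices to note that for $x,y\in\Q^*$ the product
$xy$ is a square if and only if $\Q(\sqrt x)$ and $\Q(\sqrt y)$ have the
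same norms. Indeed, if the two fields differ, then some prime $p$ splits
completely in one of them and has residue degree two in the other. The
first field has a norm of valuation one at $p$, and the second does not.
\end{proof}

\end{document}
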